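\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\cube}{\{-1,1\}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Pairwise Independence, Influence of Variables, and PCPs:\\
An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Samorodnitsky and Trevisan proved that, under the Unique Games Conjecture, NP
has $q$-query PCPs with completeness arbitrarily close to $1$ and soundness
arbitrarily close to $2q/2^q$, or to $(q+1)/2^q$ when $q+1$ is a power of two.
Their proof goes through Gowers uniformity. The later proofs go through
invariance principles.

We give a short, self-contained proof that needs neither. Its analytic part is
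one inequality about products of bounded functions, obtained by revealing the
coordinates one at a time and applying Cauchy--Schwarz.

The same inequality yields the two inverse theorems of Samorodnitsky and
Trevisan, for Gowers uniformity and for the Gowers inner product, over all
finite abelian groups. A one-page variant of the argument proves Chan's
unconditional version of the PCP result.
\end{abstract}

\section{Introduction}

How small can the error of a PCP verifier be if it reads only $q$ bits of the
proof? Let $\mathrm{PCP}_{c,s}[O(\log N),q]$ be the class of languages having a
polynomial-time verifier that, on inputs of length $N$, uses $O(\log N)$ random
bits and reads $q$ proof bits, accepts some proof of each yes-instance with
probability at least $c$, and accepts every proof of a no-instance with
probability at most $s$. The main theorem of Samorodnitsky and Trevisan
\cite{ST06} is the following.

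\begin{theorem}[Main]\label{th:main}
Assume the Unique Games Conjecture. For all $q\ge3$ and $\delta>0$,
\[ \mathrm{NP}=\mathrm{PCP}_{1-\delta,\;s+\delta}[O(\log N),q], \]
where $s=2q/2^q$ in general, and $s=(q+1)/2^q$ if $q+1$ is a power of two.
\end{theorem}

As usual, $\delta$ is understood to be small enough that $1-\delta>s+\delta$.
The inclusion of the PCP class in NP then follows by enumerating the random
strings, and only the other inclusion needs a proof. The value $(q+1)/2^q$ is
asymptotically matched by recent algorithms for Max $q$CSP \cite{Bak26,Mak26}.

\subsection{Gowers Uniformity, Invariance, and PCPs}

The heart of Theorem~\ref{th:main} is the fact that functions without
influential variables behave almost independently on the verifier's queries.
We know of three earlier routes to the theorem.

The original proof \cite{ST06} bounds the acceptance probability by Gowers inner
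products. These are controlled by an induction on their dimension, which
rests on estimates for the influence of a product of functions. Guruswami and
Raghavendra \cite{GR08} extended this method to larger domains.

Austrin and Mossel \cite{AM09} saw that what matters is that the queries are
pairwise independent. Their reduction is short, but the key fact is imported
from Mossel's correlation bounds \cite{Mos10}. Those are proved with a
multidimensional form of the invariance principle \cite{MOO10}, using
hypercontractivity and a truncation to low degree. Both \cite{ST06} and
\cite{AM09} also start from the strengthened form of the conjecture derived by
Khot and Regev \cite{KR08}.

Chan \cite{Chan16} removed the conjecture by taking a direct sum of PCPs. He
analyzes each summand with an invariance-style theorem (see also \cite{OW12}).
More recently, a proof of the conjecture itself has been announced
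\cite{Ope26}. We make no use of it.

\subsection{Our Results}

We show that the key fact has a direct proof. Reveal the coordinates one at a
time, and follow the product of the conditional expectations of the functions.
At each step, pairwise independence kills the terms that involve one or two of
the increments. What remains is bounded by products of three increments
$h_1,h_2,h_3$, and here pairwise independence can be used a second time:
\[ \E|h_1h_2h_3|\le\|h_1h_2\|_2\,\|h_3\|_2=\|h_1\|_2\,\|h_2\|_2\,\|h_3\|_2 . \]
Only second moments appear, so there is no need for hypercontractivity or for
low degree. The increments of a bounded function are orthogonal, so their
squared norms sum to at most $1$, and the errors of all the steps can be added up.

This gives Lemma~\ref{lm:main}. Theorem~\ref{th:main} follows from it, and from
the conjecture in its plain bipartite form, with no outside result other than
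Parseval's identity. The lemma also gives the inverse theorems of \cite{ST06}
(Theorem~\ref{th:gowers}), and the same use of Cauchy--Schwarz gives Chan's
theorem on PCPs (Theorem~\ref{th:chan}).

The three theorems are known, and most ingredients are borrowed. Changing one
coordinate at a time is Lindeberg's method, as in \cite{MOO10,Mos10}. The
closest precedents of our lemma are the following two. Austrin and Mossel
\cite{AM13} use an induction on coordinates in which terms of order one and two
vanish by pairwise independence; their bound is exponential in the degree of
the functions. De, Mossel and Neeman \cite{DMN13} prove Majority is Stablest by
an induction whose error is a sum of third moments of martingale increments,
which they control by hypercontractivity. The inequality displayed above is
standard too. What we have not seen elsewhere is its use on the increments.
Our test is the hypergraph test of \cite{ST06} in the form given in
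\cite{AM09}. It is composed with the unique game as in \cite{KKMO07}, with
folding from \cite{BGS98} and decoding from \cite{Has01}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects definitions, and Section~\ref{sec:lemma}
proves the main lemma. Section~\ref{sec:gowers} applies it to Gowers uniformity
and Section~\ref{sec:pcp} to PCPs. Section~\ref{sec:chan} removes the
conjecture. The proof of Theorem~\ref{th:main} consists of
Sections~\ref{sec:prelim}, \ref{sec:lemma} and~\ref{sec:pcp}; the other two
can be skipped.

\section{Preliminaries}\label{sec:prelim}

\subsection{Influence of Variables}

Let $f$ be a complex function on a product of $n$ finite probability spaces,
and write $\|f\|^2=\E|f|^2$. Let $E_if$ be the average of $f$ over coordinate
$i$. The \emph{influence} of $i$ is $\Inf_i(f):=\|f-E_if\|^2$, which is a convex
function of $f$. Put
\[ f^{(i)}:=E_{i+1}\cdots E_nf,\qquad \Delta_if:=f^{(i)}-f^{(i-1)},\qquad
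   \sigma_i(f):=\|\Delta_if\| . \]
Thus $f^{(0)}=\E f$ and $f^{(n)}=f$. The increment $\Delta_if$ depends only on
the first $i$ coordinates and satisfies $E_i\Delta_if=0$, so the increments are
orthogonal. Also, $\Delta_if=E_{i+1}\cdots E_n(f-E_if)$ is an average of
$f-E_if$. Hence
\begin{equation}\label{eq:sigma}
 \sum_i\sigma_i(f)^2=\|f\|^2-|\E f|^2
 \qquad\text{and}\qquad \sigma_i(f)^2\le\Inf_i(f).
\end{equation}

\subsection{Fourier Analysis}

A real function on the uniform cube $\cube^n$ has an expansion
$f(x)=\sum_{\alpha\subseteq[n]}\hat f(\alpha)\prod_{i\in\alpha}x_i$. Parseval's
identity gives $\|f\|^2=\sum_\alpha\hat f(\alpha)^2$ and
$\Inf_i(f)=\sum_{\alpha\ni i}\hat f(\alpha)^2$.

Fix $0<\gamma<1/2$. A \emph{noise vector} $\eta\in\cube^n$ has independent
entries, each equal to $-1$ with probability $\gamma$. Let
$Tf(x):=\E_\eta f(x\cdot\eta)$, where the product is entrywise. The operator $T$
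multiplies $\hat f(\alpha)$ by $(1-2\gamma)^{|\alpha|}$.

Let $F:\cube^n\to\cube$ be \emph{odd}, that is, $F(-x)=-F(x)$. Then
$\hat F(\emptyset)=0$ and $\sum_\alpha\hat F(\alpha)^2=1$. Define a random label
$\lambda(F)\in[n]$ by choosing $\alpha$ with probability $\hat F(\alpha)^2$ and
then a uniform element of $\alpha$. Since
$(1-2\gamma)^{2t}\le e^{-\gamma t}\le1/(\gamma t)$ for $t\ge1$,
\begin{equation}\label{eq:decode}
 \Inf_i(TF)\le\frac1\gamma\sum_{\alpha\ni i}\frac{\hat F(\alpha)^2}{|\alpha|}
 =\frac1\gamma\Pr[\lambda(F)=i].
\end{equation}

\subsection{Unique Games}

A \emph{projection game} is a bipartite graph on $U\cup V$ with a map
$\pi_e:[n]\to[m]$ for each edge $e$. A labeling $A$ gives each $u\in U$ a label
in $[m]$ and each $v\in V$ a label in $[n]$. It satisfies $e=(u,v)$ if
$\pi_e(A(v))=A(u)$. The \emph{value} of the game is the largest fraction of
edges satisfied by a labeling. A random labeling cannot exceed the value in
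expectation.

The game is \emph{unique} if $m=n$ and all the maps are permutations. The Unique
Games Conjecture \cite{Kho02} says that, for each $\eps>0$, it is NP-hard to
tell unique games of value at least $1-\eps$ from those of value at most $\eps$,
with $n$ bounded in terms of $\eps$.

\section{Low Influence Implies Near Independence}\label{sec:lemma}

We begin with a bound on the error made in truncating the expansion of a
product.

\begin{lemma}\label{lm:expand}
Let $a_j,h_j$, for $j\in[k]$, be complex numbers with $|a_j|\le1$ and
$|a_j+h_j|\le1$. For $S\subseteq[k]$ put
$t_S:=\prod_{j\in S}h_j\prod_{j\notin S}a_j$. Then for every $r\ge0$,
\[ \Big|\prod_j(a_j+h_j)-\sum_{|S|\le r}t_S\Big|
   \le\sum_{|R|=r+1}\ \prod_{j\in R}|h_j| . \]
\end{lemma}

\begin{proof}
The difference is $\sum_{|S|>r}t_S$. Group the sets $S$ according to the set
$R$ of their $r+1$ smallest elements. The group of $R$ sums to
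\[ \prod_{j\in R}h_j\prod_{j\notin R,\ j<\max R}a_j\prod_{j>\max R}(a_j+h_j), \]
and the last two products have absolute value at most $1$.
\end{proof}

The PCP construction uses the next lemma with $r=2$. The case $r=3$ has the same
proof and serves for Gowers uniformity.

\begin{lemma}\label{lm:main}
Let $r\in\{2,3\}$. Let $X$ be a random $k\times n$ matrix with finitely many
possible values and with rows $X_1,\dots,X_k$. Suppose that the columns are
independent, and that within each column any $r$ or fewer entries are
independent. If $f_1,\dots,f_k$ are complex functions with $|f_j|\le1$, then
\begin{equation}\label{eq:main}
 \Big|\E\prod_jf_j(X_j)-\prod_j\E f_j(X_j)\Big|
 \le\sum_{|R|=r+1}\ \sum_{i=1}^n\ \prod_{j\in R}\sigma_i(f_j).
\end{equation}
If all influences of all the $f_j$ are at most $\tau$, the right-hand side is
at most $\binom k{r+1}\tau^{(r-1)/2}$.
\end{lemma}

\begin{proof}
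Let $H_i:=\E\prod_jf_j^{(i)}(X_j)$. The left-hand side of (\ref{eq:main}) is
$|H_n-H_0|$. Fix $i$, and apply Lemma~\ref{lm:expand} to
$a_j:=f_j^{(i-1)}(X_j)$ and $h_j:=\Delta_if_j(X_j)$. Both $a_j$ and $a_j+h_j$
are averages of $f_j$, so they are bounded by $1$.

Given the first $i-1$ columns, each $a_j$ is a constant, and each $h_j$ is a
mean-zero function of the single entry $X_{j,i}$. Hence $\E t_S=0$ whenever
$1\le|S|\le r$. Since $\E t_\emptyset=H_{i-1}$, we get
\[ |H_i-H_{i-1}|\le\sum_{|R|=r+1}\E\prod_{j\in R}|h_j| . \]
Split $R$ into two parts $R',R''$ of size at most two. Any two rows of $X$ are
independent, and $h_j$ depends only on row $j$. So, by Cauchy--Schwarz,
\[ \E\prod_{j\in R}|h_j|
   \le\Big\|\prod_{j\in R'}h_j\Big\|\cdot\Big\|\prod_{j\in R''}h_j\Big\|
   =\prod_{j\in R}\sigma_i(f_j). \]
Summing over $i$ proves (\ref{eq:main}).

For the last claim, fix $R$ and use (\ref{eq:sigma}) to bound $r-1$ of the
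factors by $\sqrt\tau$. The remaining two satisfy
$\sum_i\sigma_i(f_j)\sigma_i(f_{j'})\le1$, by Cauchy--Schwarz and
(\ref{eq:sigma}).
\end{proof}

\section{Low Influence Implies Small Gowers Uniformity}\label{sec:gowers}

Let $G=G_1\times\dots\times G_n$ be a product of finite abelian groups. Choose
$y_0,\dots,y_d\in G$ independently and uniformly, and for $S\subseteq[d]$ put
$X_S:=y_0+\sum_{p\in S}y_p$. The \emph{Gowers inner product} of functions
$f_S:G\to\mathbb C$ is $\langle\{f_S\}\rangle_{U^d}:=\E\prod_Sf_S(X_S)$, with
the factors of odd $|S|$ conjugated. When all the $f_S$ equal $f$, it is the
\emph{Gowers uniformity} $U^d(f)$ \cite{Gow01}. For $d=1$ it is just a product
of two means, and $U^1(f)=|\E f|^2$.

The two inverse theorems of \cite{ST06} are the following statements, given
there with $2^{O(d)}$ in place of $16^d$. (For real functions on
$\mathbb Z_2^n$, \cite{ST06} has a better constant in the first one.)

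\begin{theorem}\label{th:gowers}
Let $d\ge2$, and let $f$ and the $f_S$ be bounded by $1$ in absolute value.
\begin{enumerate}
\item $U^d(f)\le U^1(f)+16^d\max_i\Inf_i(f)$.
\item Suppose that some $f_S$ has mean zero, and that for each $i$ at most three
of the $f_S$ have $\Inf_i(f_S)>\eps$. Then
$|\langle\{f_S\}\rangle_{U^d}|\le16^d\sqrt\eps$.
\end{enumerate}
\end{theorem}

\begin{proof}
The matrix with rows $X_S$ has independent columns. We check that any three
rows $X_{S_1},X_{S_2},X_{S_3}$ are independent and uniform. After renumbering,
there is an index $p$ on which $S_1$ and $S_2$ agree and $S_3$ differs. There is
also an index $p'$ on which $S_1$ and $S_2$ differ. Fix all the $y$'s except
$y_0,y_p,y_{p'}$. Then $X_{S_1}-X_{S_2}$ determines $y_{p'}$, next
$X_{S_3}-X_{S_1}$ determines $y_p$, and finally $X_{S_1}$ determines $y_0$. So
the three rows are the image of $(y_0,y_p,y_{p'})$ under a bijection of $G^3$.

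Thus Lemma~\ref{lm:main} applies with $r=3$ and $k=2^d$, and conjugation changes
neither $\sigma_i$ nor $\Inf_i$. In the first statement the product of the means
is $|\E f|^{2^d}\le U^1(f)$, and the last claim of the lemma finishes the proof.

In the second statement the product of the means is zero. Fix a family $R$ of
four sets and a coordinate $i$. One of the four numbers $\sigma_i(f_S)$,
$S\in R$, is at most $\sqrt\eps$, and all are at most $1$. Their product is
therefore at most $\frac12\sqrt\eps\sum_{S\in R}\sigma_i(f_S)^2$. By
(\ref{eq:sigma}), the right-hand side of (\ref{eq:main}) is at most
$2\binom{2^d}4\sqrt\eps$.
\end{proof}

\section{The PCP Construction}\label{sec:pcp}

\subsection{The Test}

Let $t:=\lceil\log_2(q+1)\rceil$, choose distinct nonzero vectors
$w_1,\dots,w_q\in\mathbb F_2^t$, and define the subgroup
\[ C:=\big\{\big((-1)^{\langle w_1,z\rangle},\dots,
   (-1)^{\langle w_q,z\rangle}\big):z\in\mathbb F_2^t\big\}\subseteq\cube^q . \]
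We have $|C|\le2^t\le2q$, and $2^t=q+1$ if $q+1$ is a power of two. So
$|C|/2^q\le s$ in both cases of Theorem~\ref{th:main}. Any two of the $w_j$ are
linearly independent. Hence any two coordinates of a uniform element of $C$ are
independent and uniform.

Given a unique game, the verifier expects an odd function
$F_v:\cube^n\to\cube$ for each $v\in V$. Oddness is enforced by storing only one
of the values $F_v(x)$ and $F_v(-x)$. Write
$x\circ\pi:=(x_{\pi(1)},\dots,x_{\pi(n)})$.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\begin{enumerate}
\item Choose $u\in U$ with probability proportional to its degree, and $q$
independent uniform edges $e_j=(u,v_j)$ at $u$.
\item Choose a $q\times n$ matrix $X$ whose columns are independent and uniform
in $C$, and independent noise vectors $\eta_1,\dots,\eta_q$.
\item Read $b_j:=F_{v_j}\big((X_j\circ\pi_{e_j})\cdot\eta_j\big)$ for
$j\in[q]$. {\bf Accept} if and only if $(b_1,\dots,b_q)\in C$.
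\end{enumerate}
\end{minipage}}
\end{center}
Note that each $e_j$, taken alone, is a uniform edge of the game.

\subsection{Proof of Theorem~\ref{th:main}}

\paragraph{Completeness.}
Let $A$ satisfy a $1-\eps$ fraction of the edges, and take $F_v(y):=y_{A(v)}$.
With probability at least $1-q\eps-q\gamma$, for every $j$ the edge $e_j$ is
satisfied and $\eta_j$ equals $1$ at position $A(v_j)$. In that case
$(b_1,\dots,b_q)$ is column $A(u)$ of $X$, and the test accepts.

\paragraph{Soundness.}
Suppose that the value is at most $\eps$, and fix any proof. Averaging over the
edges at $u$, define
\[ f_u(x):=\E_{e=(u,v)}(TF_v)(x\circ\pi_e),\qquad
   \tau_u:=\max_i\Inf_i(f_u). \]
The function $f_u$ takes values in $[-1,1]$, and it has mean zero because it is
odd. Given $u$ and $X$, the bits $b_j$ are independent with means $f_u(X_j)$.
The functions $(1\pm f_u)/2$ are bounded by $1$, have mean $1/2$, and have
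influences at most $\tau_u$. So Lemma~\ref{lm:main} with $r=2$ gives
\begin{equation}\label{eq:accept}
 \Pr[\text{accept}\mid u]=\sum_{c\in C}\E\prod_{j=1}^q\frac{1+c_jf_u(X_j)}2
 \le|C|\Big(2^{-q}+\binom q3\sqrt{\tau_u}\Big)\le s+q^4\sqrt{\tau_u}.
\end{equation}

Now let $A(u)$ be a coordinate whose influence for $f_u$ is $\tau_u$, and let
$A(v):=\lambda(F_v)$. The variable $x_i$ occupies position $\pi_e^{-1}(i)$ of
$x\circ\pi_e$. By convexity of influence and by (\ref{eq:decode}),
\[ \tau_u\le\E_{e=(u,v)}\Inf_{\pi_e^{-1}(A(u))}(TF_v)
   \le\frac1\gamma\E_{e=(u,v)}\Pr[A\text{ satisfies }e]. \]
Averaging over $u$ gives $\E\tau_u\le\eps/\gamma$. By (\ref{eq:accept}) and
concavity of the square root, the test accepts with probability at most
$s+q^4\sqrt{\eps/\gamma}$.

\paragraph{Conclusion.}
Choose a rational $0<\gamma\le\delta/(2q^4)$, and invoke the conjecture with
$\eps:=\gamma^3$. On an instance of an NP language, the verifier computes the
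unique game and runs the test. The completeness is at least
$1-2q\gamma\ge1-\delta/2$, and the soundness is at most
$s+q^4\gamma\le s+\delta/2$. Since $q$ and $n$ are bounded, the proof has
polynomial length, and the test makes a bounded number of random choices, each
from a set of polynomial size. With $O(\log N)$ unbiased bits these can be
simulated to within total statistical distance $\delta/2$. \qed

\begin{remark}
The group structure of $C$ was not used. The same proof works for any
$C\subseteq\cube^q$ that supports a pairwise independent distribution with
uniform marginals, and gives soundness $|C|/2^q+\delta$. This is the Boolean
case of the theorem of Austrin and Mossel \cite{AM09}.
\end{remark}

\section{Removing the Unique Games Conjecture}\label{sec:chan}

\begin{theorem}[Chan \cite{Chan16}]\label{th:chan}
The conclusion of Theorem~\ref{th:main} holds unconditionally.
\end{theorem}

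In place of the conjecture we use the standard consequence of the PCP Theorem
\cite{AS98,ALMSS98} and parallel repetition \cite{Raz98}: for each $\eps>0$
there are $m,n$ for which it is NP-hard to tell projection games of value $1$
from those of value at most $\eps$. The test below, and the step that isolates
one of its rounds, are Chan's. The analysis of that round is what we simplify.

\subsection{The Test}

The verifier performs $q$ independent rounds. In round $j$ it chooses a uniform
edge $e=(u,v)$, a uniform $x\in\cube^m$, and a $q\times n$ matrix $Y$. Given $e$
and $x$, the columns of $Y$ are independent, and column $p$ is uniform in
$\{c\in C:c_j=x_{\pi_e(p)}\}$. The $j$-th \emph{question} of the round is
$(u,x)$. For $k\ne j$, the $k$-th question is $(v,Y_k\cdot\eta_k)$, where
$\eta_k$ is a fresh noise vector.

The proof consists of $q$ tables with entries in $\cube$. Table $k$ is indexed
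by the tuple of the $k$-th questions of all $q$ rounds. It is made odd in each
of the $q$ strings separately, by storing one entry for each class of tuples
that differ only by negating some of the strings. The verifier reads the bit
$b_k$ that table $k$ assigns to its tuple, and accepts if
$(b_1,\dots,b_q)\in C$.

\subsection{Proof of Theorem~\ref{th:chan}}

\paragraph{Completeness.}
Let $A$ satisfy every edge. Answer a question $(w,y)$ by $y_{A(w)}$, and let each
table entry be the product of the answers to its $q$ questions. Except with
probability $q\gamma$, the answers in a given round form column $A(v)$ of $Y$,
which lies in $C$. Since $C$ is a group, the test accepts with probability at
least $1-q^2\gamma$.

\paragraph{Soundness.}
Suppose that the value is at most $\eps$. The indicator of $C$ has mean
$|C|/2^q$, and this also bounds the absolute values of its Fourier
coefficients. Hence
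\begin{equation}\label{eq:bias}
 \Pr[\text{accept}]\le s+2q\max_{S\ne\emptyset}\Big|\E\prod_{k\in S}b_k\Big| .
\end{equation}
Fix $S$ and $j\in S$, put $K:=S\setminus\{j\}$, and condition on all rounds
other than round $j$. Then $b_j=F_u(x)$ and $b_k=F_{k,v}(Y_k\cdot\eta_k)$ for
$k\in K$, where $F_u$ and $F_{k,v}$ are odd Boolean functions determined by
their subscripts. Fix also the edge $e=(u,v)$ and put $g_k:=TF_{k,v}$. Since
$F_u$ has mean zero, the expectation to be bounded is
\[ B_e:=\E\Big[F_u(x)\prod_{k\in K}g_k(Y_k)\Big]
      =\sum_{i=1}^m\E\Big[\Delta_iF_u(x)\prod_{k\in K}g_k(Y_k)\Big]. \]

Let \emph{block} $i$ consist of $x_i$ and the columns $\pi_e^{-1}(i)$ of $Y$.
The blocks are independent. By the pairwise independence of $C$, each single
row $Y_k$ with $k\in K$ is uniform and independent of $x$.

Fix $i$ and write $g_k(Y_k)=a_k+h_k$, where $a_k$ is the average of $g_k$ over
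the coordinates in $\pi_e^{-1}(i)$. Apply Lemma~\ref{lm:expand} with $r=1$, and
multiply by $\Delta_iF_u(x)$. Given the other blocks, the $a_k$ are constants,
and $\Delta_iF_u(x)$ is a mean-zero function of $x_i$ that is independent of
each single $h_k$. So the terms with at most one factor $h_k$ have expectation
zero. For the remainder, Cauchy--Schwarz and the independence of $x$ and $Y_k$
give
\[ \E\big|\Delta_iF_u(x)\,h_kh_{k'}\big|
   \le\|\Delta_iF_u(x)\,h_k\|\,\|h_{k'}\|
   =\sigma_i(F_u)\,\|h_k\|\,\|h_{k'}\| . \]
Summing over pairs $k<k'$, the $i$-th term of $B_e$ is at most
$q\,\sigma_i(F_u)\sum_{k\in K}\|h_k\|^2$ in absolute value. By Parseval's
identity and (\ref{eq:decode}),
\[ \|h_k\|^2=\sum_{\alpha\cap\pi_e^{-1}(i)\ne\emptyset}\hat g_k(\alpha)^2
   \le\sum_{p\in\pi_e^{-1}(i)}\Inf_p(g_k)\le\frac{\rho_k(i)}\gamma , \]
where $\rho_k$ is the distribution of $\pi_e(\lambda(F_{k,v}))$. Therefore
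\[ |B_e|\le\frac q\gamma\sum_{k\in K}\sum_i\rho_k(i)\,\sigma_i(F_u)
   \le\frac q\gamma\sum_{k\in K}
      \Big(\sum_i\rho_k(i)\,\sigma_i(F_u)^2\Big)^{1/2}. \]

For each $k\in K$, consider the following labeling, with all choices
independent. Each $u$ receives label $i$ with probability $\sigma_i(F_u)^2$;
these numbers sum to $1$ by (\ref{eq:sigma}). Each $v$ receives
$\lambda(F_{k,v})$. The sum under the square root is the probability that this
labeling satisfies $e$, so its average over $e$ is at most $\eps$. By concavity,
$\E_e|B_e|\le q^2\sqrt\eps/\gamma$. This holds for every outcome of the other
rounds, so (\ref{eq:bias}) is at most $s+2q^3\sqrt\eps/\gamma$.

\paragraph{Conclusion.}
Take $\gamma$ as in Section~\ref{sec:pcp} and $\eps:=\gamma^4$. The completeness
is at least $1-\delta/2$ and the soundness is at most $s+\delta/2$. The tables
have polynomial size, and the random choices are simulated as before. \qed

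\end{document}
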